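\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak A}
\newcommand{\FF}{\mathfrak F}
\newcommand{\TT}{\mathfrak T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ee}{\mathsf e}
\newcommand{\tr}{\operatorname{tr}}

\title[Jones projections and subalgebras of the Farey AF algebra]{Jones projections and subalgebras of the \\ Farey AF algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

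\begin{abstract}
For $\tau\in(0,\frac14]$ Boca constructed projections $(E_n)$ in the Farey AF algebra $\A$ with $E_nE_{n\pm1}E_n\le\tau E_n$. We show that one of these inequalities can be made an equality exactly when $\tau^{-1}$ is a Jones index, discrete series included, and that the other never can. For every quotient of $\A$ we find all $\tau$ for which both equalities can hold. We also prove that $\A$ contains every residually finite dimensional AF algebra, and that a separable $C^*$-algebra satisfying the UCT embeds in $\A$ if and only if it is exact and residually finite dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Starting from $\frac01$ and $\frac11$ and inserting mediants $n$ times, one obtains fractions $r(n,k)$, $0\le k\le 2^n$, with denominators $q(n,k)$. The same rule, with direct sums of matrices in place of mediants, embeds $\A_n=\bigoplus_k\M_{q(n,k)}$ into $\A_{n+1}$. The limit is the \emph{Farey AF algebra} $\A$, introduced by Mundici \cite{Mu1} and independently by Boca \cite{Bo}. Its dimension group and its ideals are known \cite{Mu1,Bo,Mu2}. In particular, its infinite dimensional simple quotients are the Effros--Shen algebras $\FF_\theta$ of \cite{ES}.

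Using the path model, Boca found for each $\tau\in(0,\frac14]$ nonzero projections $E_n\in\A$ such that
\begin{equation}\label{0.1}
[E_n,E_m]=0\quad\mbox{if }|n-m|\ge2,\qquad E_nE_{n\pm1}E_n\le\tau E_n .
\end{equation}
In his construction $\tau^{-1}E_nE_{n\pm1}E_n$ is a proper nonzero subprojection of $E_n$. The Temperley--Lieb--Jones relations require instead the two equalities
\begin{align}
E_{n+1}E_nE_{n+1}&=\tau E_{n+1},\label{0.2}\\
E_nE_{n+1}E_n&=\tau E_n.\label{0.3}
\end{align}
Throughout the paper $0<\tau<1$. By the theorems of Jones \cite{Jo} and Wenzl \cite{We}, relations \eqref{0.1}--\eqref{0.3} have a nonzero solution on a Hilbert space precisely when $\tau$ belongs to
\[
\JJ=\Big(0,\frac14\Big]\cup\Big\{\frac1{4\cos^2(\pi/\ell)}:\ell=4,5,\ldots\Big\}.
\]
Without \eqref{0.3} one has a special case of the relations introduced by Okada \cite{Ok} in connection with the Young--Fibonacci lattice (see also \cite{GK,HS}).

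We first determine how far \eqref{0.1} can be strengthened in $\A$ (Theorem \ref{T1}). Projections satisfying \eqref{0.1}, with $\tau^{-1}E_nE_{n\pm1}E_n$ nonzero projections, exist for all $\tau\in(0,1)$. Equality \eqref{0.2} can be imposed if and only if $\tau\in\JJ$. Equality \eqref{0.3} forces $E_n=0$. The constructions are explicit.

Both equalities can hold in a quotient of $\A$, and Theorem \ref{T2} says exactly when. For $\tau\le\frac14$ this happens if and only if the quotient is not residually finite dimensional (RFD). From the discrete series only $\ell=5$ and $\ell=12$ occur. In $\FF_\theta$ they occur precisely when $\theta\in\Q(\sqrt5)$, respectively $\theta\in\Q(\sqrt3)$.

The last section treats arbitrary relations, by describing the $C^*$-subalgebras of $\A$. Mundici \cite{Mu2} embedded $\A$ in the universal UHF algebra. Following work of Lin \cite{Lin}, Dadarlat \cite{Da2} embedded every separable exact RFD algebra satisfying the universal coefficient theorem (UCT) in the CAR algebra, and Schafhauser \cite{Sc1} characterized, under the UCT, the subalgebras of simple unital AF algebras. Building on the methods of Dadarlat and Schafhauser, we show in Theorem \ref{T3} that $\A$ contains every RFD AF algebra and embeds in every AF algebra that is not of type I. A separable algebra satisfying the UCT embeds in $\A$ if and only if it is exact and RFD. The CAR algebra in Dadarlat's theorem can therefore be replaced by $\A$, or by any other AF algebra that is not of type I.

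\section{The dimension groups of $\A$ and of its quotients}
In the Bratteli diagram of $\A$ the vertex $(n,k)$ is joined to $(n+1,j)$, by a single edge, when $|2k-j|\le1$. By \cite[Section 2]{Bo}, the primitive quotients of $\A$ are:
\begin{itemize}
\item $\A/I_\theta\cong\FF_\theta$, for irrational $\theta\in[0,1]$;
\item $\A/I_\theta\cong\M_q$, for $\theta=\frac pq\in[0,1]$ in lowest terms;
\item algebras $\A/I^\pm_{p/q}$ containing the compact operators $\K$ as an ideal with quotient $\M_q$.
\end{itemize}
Each $\A/I_\theta$ is simple and has a unique tracial state $\phi_\theta$. The quotient maps corresponding to $r(n,0),\ldots,r(n,2^n)$ are jointly isometric on $\A_n$, so $\A$ is RFD.

Let $\MM$ be the group of continuous functions on $[0,1]$ made of finitely many affine pieces with integer coefficients, ordered pointwise. Let $\Lambda_{n,k}\in\MM$ be the function which equals $1/q(n,k)$ at $r(n,k)$, vanishes at $r(n,j)$ for $j\ne k$, and is affine in between. Sending a minimal projection at the vertex $(n,k)$ to $\Lambda_{n,k}$ gives an order isomorphism $K_0(\A)\cong\MM$ with $[1]=1$ \cite{Mu1,Mu2}. The trace $\phi_\theta$ induces evaluation at $\theta$.

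A closed ideal $J$ of $\A$ corresponds to the order ideal $K_0(J)$ of $\MM$, and $K_0(\A/J)=\MM/K_0(J)$. Consider the closed set
\[
X_J=\{\theta\in[0,1]:J\subseteq I_\theta\}=\{\theta\in[0,1]:f(\theta)=0\mbox{ for all }f\in K_0(J)\}.
\]

\begin{lemma}\label{L1}
{\em (i)} Every $f\in\MM$ vanishing on a neighborhood of $X_J$ belongs to $K_0(J)$.

{\em (ii)} Let $K\neq\emptyset$ be a relatively clopen subset of $X_J$ consisting of irrationals, and let $\MM_K=\{f|_K:f\in\MM\}$, ordered pointwise. Then $\MM_K$ is uniformly dense in $C(K,\R)$. Moreover, there is a positive homomorphism $s:\MM_K\to K_0(\A/J)$ with $s(1)\le[1]$ and $\phi_\theta(s(f))=f(\theta)$ for $\theta\in K$.
\end{lemma}

\begin{proof}
(i) By compactness some $g\in K_0(J)^+$ is strictly positive on the closed support of $f$. Then $-Ng\le f\le Ng$ for large $N$.

(ii) Functions in $\MM$ can be cut off as follows. Given $f\in\MM$ and disjoint closed sets $K_1,K_2$, write $f=\sum_kc_k\Lambda_{n,k}$, with $n$ so large that no $\Lambda_{n,k}$ has closed support meeting both sets. Keep only the terms whose supports meet $K_1$. The resulting $f'\in\MM$ equals $f$ near $K_1$ and $0$ near $K_2$. If $f\ge0$, then $0\le f'\le f$.

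For $\theta\in K$ the group $\Z+\theta\Z$ is dense in $\R$. A continuous function on $K$ can thus be approximated near each point by a function $a+bx$ with $a,b\in\Z$. As $K$ is compact and totally disconnected, cutting off along a finite clopen partition proves density.

Finally take $K_1=K$, $K_2=X_J\setminus K$, and let $s(f|_K)$ be the class of $f'$. An element of $\MM$ which vanishes at an irrational point vanishes near that point. Hence (i) shows that $s$ is well defined and additive. It is positive because $f|_K\ge0$ implies $f|_K=\max\{f,0\}|_K$. The other two properties are clear.
\end{proof}

\section{Braiding relations in $\A$ and the Jones series}
A sequence of projections $(E_n)_{n\ge1}$ satisfying \eqref{0.1} and \eqref{0.2} will be called an \emph{Okada sequence}, and a \emph{Jones sequence} if it also satisfies \eqref{0.3}. It is \emph{nonzero} if $E_n\ne0$ for every $n$. The terms of a Jones sequence are mutually equivalent, so it is nonzero as soon as one term is.

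We recall the path model for Jones sequences (cf.\ \cite[Chapter 2]{GHJ}, \cite{EK}). Define $P_h\in\Z[t]$ by $P_{-1}=0$, $P_0=1$, $P_{h+1}=P_h-tP_{h-1}$. On $[0,\frac14]$ one has $P_{h+1}\ge\frac12P_h>0$ for $h\geq0$. For $\tau=1/(4\cos^2(\pi/\ell))$ one has $P_h(\tau)>0$ when $0\le h\le\ell-2$, and $P_{\ell-1}(\tau)=0$. The polynomials $W_{n,h}(t)=t^{(n-h)/2}P_h(t)$, with $n-h$ even and nonnegative, satisfy
\begin{equation}\label{2.1}
W_{n,h}=W_{n+1,h+1}+W_{n+1,h-1},\qquad h\geq 0.
\end{equation}

For $\tau\in\JJ$ consider the linear graph with vertices $0,1,2,\ldots$ if $\tau\le\frac14$, and $0,\ldots,\ell-2$ otherwise. Let $\TT_n$ be spanned by matrix units $T_{\xi,\eta}$, where $\xi,\eta$ are walks of length $n$ on this graph which start at $0$ and have the same endpoint. The summand corresponding to the endpoint $h$ is labeled $(n,h)$. Identify $T_{\xi,\eta}$ with $\sum_\lambda T_{\xi\circ\lambda,\eta\circ\lambda}\in\TT_{n+1}$, where $\lambda$ runs over the possible next steps, and put $\TT=\varinjlim\TT_n$. With $\mu_h=\tau^{-h/2}P_h(\tau)$, let $\ee_n\in\TT_{n+1}$ be the projection onto the span of the unit vectors
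\[
\sum_{k=h\pm1}\big(\sqrt\tau\,\mu_k/\mu_h\big)^{1/2}\ \xi\circ(h,k,h),
\]
where $\xi$ is a walk of length $n-1$ from $0$ to some vertex $h$. Then $(\ee_n)_{n\ge1}$ is a nonzero Jones sequence, and $\ee_1$ is the minimal projection at $(2,0)$.

\begin{lemma}\label{L2}
Let $\iota_n:\TT_n\to\A$ be $*$-homomorphisms and $z_n=\iota_n(1)$. Suppose that
\begin{equation}\label{2.2}
\iota_n(x)z_{n+1}=\iota_{n+1}(x),\qquad x\in\TT_n,\ n\geq1.
\end{equation}
Then $E_n=\iota_{n+1}(\ee_n)$ defines an Okada sequence, and $E_nE_{n+1}E_n=\tau E_nz_{n+2}$.
\end{lemma}

\begin{proof}
Taking $x=1$ gives $z_{n+1}\le z_n$. Iterating \eqref{2.2} and taking adjoints, we get $\iota_n(x)z_m=z_m\iota_n(x)=\iota_m(x)$ for $m\ge n$. A word in $E_1,\ldots,E_m$ in which $E_m$ occurs is therefore the image under $\iota_{m+1}$ of the same word in $\ee_1,\ldots,\ee_m$. All the relations follow.
\end{proof}

Conversely, Okada sequences give rise to arbitrarily long finite Jones sequences.

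\begin{lemma}\label{L3}
Let $(E_n)$ be a nonzero Okada sequence on a Hilbert space $H$. For every $m$ there is a closed subspace $H_m$, invariant under $E_1,\ldots,E_m$, on which these projections are nonzero and satisfy \eqref{0.3} for all $n<m$.
\end{lemma}

\begin{proof}
Put $D_n=\tau E_n-E_nE_{n+1}E_n\ge0$. Relation \eqref{0.2} gives $D_nE_{n+1}=0$ and $E_{n+2}D_nE_{n+2}=0$, hence $D_nE_{n+2}=0$. For $k\ge n+3$ we have $\tau D_nE_k=E_kD_nE_{k-1}E_k$. By induction,
\begin{equation}\label{2.3}
D_nE_k=0,\qquad k>n.
\end{equation}
Let $V_k=E_kE_{k+1}\cdots E_m$, and let $H_m$ be the closure of $V_1H+\cdots+V_mH$. For $1\le i,k\le m$,
\begin{equation}\label{2.4}
E_iV_k=\begin{cases}V_kE_i&\mbox{if }i\le k-2,\\ V_i&\mbox{if }i=k-1\mbox{ or }i=k,\\ \tau V_iE_k\cdots E_{i-2}&\mbox{if }i>k,\end{cases}
\end{equation}
where $E_k\cdots E_{i-2}=1$ if $i=k+1$. Thus $H_m$ is invariant.

Let $n<m$. If $k>n$, then $D_nV_k=0$ by \eqref{2.3}. If $k\le n$, then $D_n=D_nE_n$ and \eqref{2.4} give
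\[
D_nV_kH\subseteq D_nV_nH=D_nV_{n+1}H=0.
\]
So $D_n$ vanishes on $H_m$. The restrictions of $E_1,\ldots,E_m$ are then equivalent, and they are nonzero because $H_m\supseteq E_mH$.
\end{proof}

\begin{theorem}\label{T1}
Let $\tau\in(0,1)$.

{\em (i)} There are projections $E_n\in\A_{2n+1}$ satisfying \eqref{0.1} for which all the elements $\tau^{-1}E_nE_{n\pm1}E_n$ are nonzero projections.

{\em (ii)} The algebra $\A$ contains a nonzero Okada sequence if and only if $\tau\in\JJ$. In this case one can take $E_n\in\A_{2n+1}$.

{\em (iii)} Projections satisfying \eqref{0.1} and \eqref{0.3} in an RFD algebra, in particular in $\A$, are all zero.
\end{theorem}

\begin{proof}
We use the path model of \cite[Section 6]{Bo}, in which a root $(-1,0)$ is added to the diagram. The partial isometry $v_n\in\A_{n-1}'\cap\A_{n+1}$ replaces each segment $(n-1,i),(n,2i),(n+1,4i+1)$ by $(n-1,i),(n,2i+1),(n+1,4i+1)$. Since $v_n^2=0$, the algebras $N_k=C^*(v_{2k-2})\subseteq\A_{2k-1}$, $k\ge1$, are commuting copies of $\M_2$. The path $(-1,0),(0,0),(1,1),(2,2),(3,5),\ldots$, which alternates the moves $i\mapsto2i$ and $i\mapsto2i+1$, lies in the initial space of every $v_{2k-2}$. The multiplication map $N_1\otimes\cdots\otimes N_n\to\A_{2n-1}$ is therefore nonzero, hence injective.

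(i) Choose rank one projections $a_k,b_k\in N_k$ with $a_kb_ka_k=\tau a_k$, and put $E_n=a_nb_{n+1}$. Then $[E_n,E_m]=0$ for $|n-m|\geq2$, and
\[
E_nE_{n+1}E_n=\tau E_nb_{n+2}\ne0,\qquad E_{n+1}E_nE_{n+1}=\tau a_nE_{n+1}\ne0.
\]

(ii) Let $\tau\in\JJ$, and let $u^{(k)}_{st}$, $s,t\in\{\pm1\}$, be matrix units for $N_k$. If the walks $\xi$ and $\eta$ have steps $s_1,\ldots,s_n$ and $t_1,\ldots,t_n$, put
\[
\iota_n(T_{\xi,\eta})=u^{(1)}_{s_1t_1}\cdots u^{(n)}_{s_nt_n}.
\]
This defines an injective $*$-homomorphism $\TT_n\to\A_{2n-1}$. We have $\iota_n(T_{\xi,\eta})\iota_{n+1}(1)=\sum_s\iota_n(T_{\xi,\eta})u^{(n+1)}_{ss}$, where $s$ runs over the steps allowed at the endpoint of $\eta$. This is \eqref{2.2}, and Lemma \ref{L2} provides the sequence.

Conversely, represent a nonzero Okada sequence faithfully and apply Lemma \ref{L3}. The classes of $(E_n|_{H_m})_{m\ge n}$ form a nonzero Jones sequence in $\prod_mB(H_m)/\bigoplus_mB(H_m)$. Wenzl's theorem \cite{We} gives $\tau\in\JJ$.

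(iii) It suffices to consider projections in $\M_d$. If one of them is nonzero, then by \eqref{0.3} so are all later ones. The element $x=[E_{n+1},E_n]E_n=(E_{n+1}-\tau)E_n$ satisfies $x^*x=\tau(1-\tau)E_n$. For large $n$ and $m\ge n+3$ we get
\[
\sqrt{\tau(1-\tau)}\le\|[E_{n+1},E_n]\|=\|[E_{n+1},E_n-E_m]\|\le2\|E_n-E_m\|.
\]
This contradicts the compactness of the unit ball of $\M_d$.
\end{proof}

\section{Jones sequences in the quotients of $\A$}
For $\tau>\frac14$ the obstruction comes from traces. The next lemma is a form of the known uniqueness of the trace in the discrete series. We include a proof, since the trace need not be defined at the unit.

\begin{lemma}\label{L5}
Let $(E_n)$ be a Jones sequence with $\tau=1/(4\cos^2(\pi/\ell))$, and let $\phi$ be a tracial linear functional, nonnegative on projections, on the $*$-algebra it generates. Put $G_j=E_1E_3\cdots E_{2j-1}$. Then $\phi(G_{j+1})=\tau\phi(G_j)$ for $j\ge\ell$. If $\phi(E_1)>0$, then $\phi(G_\ell)>0$.
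\end{lemma}

\begin{proof}
Write $P_h$ for $P_h(\tau)$. Wenzl's recursion \cite{We},
\[
f_0=f_1=1,\qquad f_{h+1}=f_h-\frac{P_{h-1}}{P_h}\,f_hE_hf_h,\quad1\le h\le\ell-2,
\]
defines projections $f_h$ in the algebra generated by $1,E_1,\ldots,E_{h-1}$, such that
\begin{equation}\label{3.1}
E_hf_hE_h=\frac{P_h}{P_{h-1}}\,E_hf_{h-1},\qquad1\le h\le\ell-1.
\end{equation}
In particular $f_{\ell-1}E_{\ell-1}=0$, and so $\tau f_{\ell-1}E_\ell=E_\ell f_{\ell-1}E_{\ell-1}E_\ell=0$.

For $j\ge1$ and $0\le h\le\ell-1$ put
\[
y(j,h)=\phi(f_hE_{i_1}\cdots E_{i_j})\ge0,\qquad i_1\ge h+1,\quad i_{k+1}\ge i_k+2.
\]
This does not depend on the indices. Indeed, $\phi(xE_i)=\tau^{-1}\phi(xE_iE_{i+1})=\phi(xE_{i+1})$ whenever $x$ commutes with $E_i$ and $E_{i+1}$, so the indices can be moved to the right, starting with the last. We have $y(j,0)=y(j,1)$ and $y(j,\ell-1)=0$. The recursion and \eqref{3.1} give
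\[
y(j,h)=y(j,h+1)+y(j+1,h-1),\qquad1\le h\le\ell-2.
\]

For $n\ge\ell$ and $0\le h\le\ell-2$ put $Y_n(h)=y(\frac{n-h}2,h)$ if $n-h$ is even, and $Y_n(h)=0$ otherwise. The relations above give $Y_n=\Gamma Y_{n+1}$, where $\Gamma$ is the adjacency matrix of the linear graph on $\{0,\ldots,\ell-2\}$. On the even vertices $\Gamma^2$ is primitive, with Perron--Frobenius eigenvalue $\tau^{-1}$. The vector $Y_{2j}$ lies in the image of the positive cone under every power of this matrix, so it is a multiple of the Perron--Frobenius vector. Hence $Y_{2j+2}=\tau Y_{2j}$, and the first claim follows from $Y_{2j}(0)=\phi(G_j)$.

If $\phi(G_\ell)=0$, then $Y_{2\ell}=0$. Descending induction on $2j+h$ then gives $\phi(E_1)=y(1,0)=0$.
\end{proof}

\begin{theorem}\label{T2}
Let $J$ be a closed ideal of $\A$ and $\tau\in(0,1)$. Then $\A/J$ contains a nonzero Jones sequence with parameter $\tau$ if and only if one of the following holds:
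\begin{itemize}
\item[(a)] $\tau\le\frac14$ and $\A/J$ is not RFD;
\item[(b)] $\tau\in\big\{\frac{3-\sqrt5}2,\,2-\sqrt3\big\}$ and $X_J$ has an isolated point which belongs to $\Q(\tau)\setminus\Q$.
\end{itemize}
\end{theorem}

\begin{proof}
{\em Necessity.} Let $(E_n)$ be such a sequence. Then $\tau\in\JJ$, and $\A/J$ is not RFD by Theorem \ref{T1}(iii). It remains to prove (b) when $\tau=1/(4\cos^2(\pi/\ell))$.

The sequence is nonzero in some primitive quotient of $\A/J$, and it vanishes in every finite dimensional quotient. If it were nonzero in $\A/I^\pm_{p/q}$, it would consist there of projections in $\K$. By Lemma \ref{L5} the ranks of $G_\ell,G_{\ell+1},\ldots$ would be positive integers in geometric progression with ratio $\tau<1$, which is absurd. So there is an irrational $\theta\in X_J$ with $\phi_\theta(E_1)>0$.

Let $g_j\in\MM$ represent $[G_j]$. Applying Lemma \ref{L5} to the traces $\phi_x$, $x\in X_J$, we get $c:=g_\ell(\theta)>0$ and
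\begin{equation}\label{3.2}
g_{j+1}=\tau g_j\quad\mbox{on }X_J,\qquad j\ge\ell.
\end{equation}
Hence $c\,\Z[\tau]\subseteq\Z+\theta\Z$. It follows that $\tau$ is an algebraic integer of degree at most $2$, and the degree is $2$ because $0<\tau<1$. The number $\tau^{-1}=2+2\cos(2\pi/\ell)$ is quadratic only for $\ell=5,8,10,12$. Its values are then
\[
\frac{3+\sqrt5}2,\qquad2+\sqrt2,\qquad\frac{5+\sqrt5}2,\qquad2+\sqrt3,
\]
of norms $1,2,5,1$. As $\tau^{-1}$ is a unit, $\ell$ is $5$ or $12$. Moreover $c\,\Q(\tau)=\Q+\theta\Q$ contains both $1$ and $\theta$, so $\theta\in\Q(\tau)$.

The function $g_{\ell+1}-\tau g_\ell$ is affine near $\theta$. It does not vanish at nearby rational points, because there $g_\ell$ and $g_{\ell+1}$ are rational and $g_\ell>0$. Thus $\theta$ is an isolated zero, and by \eqref{3.2} it is isolated in $X_J$.

\smallskip
{\em Sufficiency.} Suppose that we have a set $K$ as in Lemma \ref{L1}(ii) and a homomorphism $\kappa:K_0(\TT)\to\MM_K$, with $\kappa[1]\le1$, which sends the minimal projection at each $(n,h)$ to a strictly positive function. By Elliott's existence theorem \cite{Ell}, $s\kappa$ is induced by a $*$-homomorphism
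\begin{equation}\label{3.3}
\psi:\TT\to\A/J
\end{equation}
mapping each $\TT_n$ into the image of some $\A_{k_n}$. Then $(\psi(\ee_n))$ is a Jones sequence, and it is nonzero in $\FF_\theta$ for every $\theta\in K$.

Assume (b), and let $K=\{\theta\}$ consist of the isolated point. Then $\MM_K=\Z+\theta\Z$ and $\Z[\tau]$ are lattices in the same quadratic field. Choose positive integers $d,i$ with $d\,\Z[\tau]\subseteq\MM_K$ and $d\tau^i\le1$. By \eqref{2.1}, the assignment $(n,h)\mapsto d\tau^iW_{n,h}(\tau)$ defines the required $\kappa$.

Now assume (a). The intersection of the kernels of the finite dimensional representations of $\A/J$ is a nonzero ideal. It contains the nonzero image $p$ of a minimal projection at some vertex $(m,k)$. The interval $U=\{x:\Lambda_{m,k}(x)>0\}$ then contains no rational point of $X_J$.

{\em Case I: $U\cap X_J=\emptyset$.} The descendants of $(m,k)$ at floor $m+i$, $i\geq1$, are the vertices $(m+i,j)$ with $|j-2^ik|\le2^i-1$. Unless equality holds, the closed support of $\Lambda_{m+i,j}$ lies in $U$, and the corresponding summand lies in $J$ by Lemma \ref{L1}(i). The remaining descendants form at most two disjoint chains with simple edges, with matrix sizes $q(m,k)+i\,q(m,k\pm1)\to\infty$. The ideal generated by $p$ is therefore $\K$ or $\K\oplus\K$. Choose $a,b>0$ with $a^2+b^2=1$ and $a^2b^2=\tau$, and an orthonormal basis $(\delta_n)$. The projections onto the vectors $a\delta_n+b\delta_{n+1}$ form a nonzero Jones sequence in $\K$.

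{\em Case II: $U\cap X_J\neq\emptyset$.} Choose a closed subinterval of $U$ with rational endpoints which meets $X_J$. Its endpoints are not in $X_J$, so its intersection $K$ with $X_J$ is as in Lemma \ref{L1}(ii).

Let $\nu$ be normalized Lebesgue measure on $[0,\frac14]$, and let $L_i$ be its orthogonal polynomial of degree $i$, scaled to have supremum norm $1$. The integral $\int t^jL_i\,d\nu$ is zero for $j<i$ and nonzero for $j=i$. Since $\MM_K$ is dense, we can choose successively $\varepsilon_i\in C(K,\R)$, $i\geq1$, with $\|\varepsilon_i\|\le2^{-i-1}$, such that the function
\[
c_i(\theta)=\int t^i\Big(1+\sum_{j=1}^i\varepsilon_j(\theta)L_j(t)\Big)\,d\nu(t)
\]
belongs to $\MM_K$. The density $w(\theta,t)=1+\sum_{j\ge1}\varepsilon_j(\theta)L_j(t)$ is at least $\frac12$, and its moments are $1,c_1(\theta),c_2(\theta),\ldots$. As $W_{n,h}$ has integer coefficients and is positive on $(0,\frac14]$, the function
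\[
\theta\mapsto\int W_{n,h}(t)\,w(\theta,t)\,d\nu(t)
\]
is a strictly positive element of $\MM_K$. By \eqref{2.1} these functions define $\kappa$, and $\kappa[1]=1$.
\end{proof}

\begin{cor}\label{C7}
{\em (i)} The algebra $\FF_\theta$ contains a nonzero Jones sequence if and only if $\tau\le\frac14$, or $\tau=\frac{3-\sqrt5}2$ and $\theta\in\Q(\sqrt5)$, or $\tau=2-\sqrt3$ and $\theta\in\Q(\sqrt3)$.

{\em (ii)} For $\tau\le\frac14$ and any nonempty compact set $K\subset[0,1]\setminus\Q$, there is an Okada sequence in $\A$ whose image in every $\FF_\theta$, $\theta\in K$, is a nonzero Jones sequence.
\end{cor}

\begin{proof}
For (i) take $J=I_\theta$. For (ii) take $J=\bigcap_{\theta\in K}I_\theta$, so that $X_J=K$. The construction in Case II gives $\psi$ as in \eqref{3.3}, and we may assume $k_1<k_2<\cdots$. Let $C_n$ be the sum of the simple summands of $\A_{k_n}$ not contained in $J$. The restriction of $\psi$ to $\TT_n$ lifts uniquely to $\iota_n:\TT_n\to C_n$. Both sides of \eqref{2.2} lie in $C_{n+1}$ and have image $\psi(x)$, so they are equal. Now apply Lemma \ref{L2}.
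\end{proof}

\section{A description of the $C^*$-subalgebras of $\A$}
In this section a \emph{representation} of $B$ is a $*$-homomorphism, possibly degenerate, into a matrix algebra, and $m\pi$ is the direct sum of $m$ copies of $\pi$. We write $\pi\sim_{F,\varepsilon}\rho$ if there is a unitary $u$ with $\|u\pi(b)u^*-\rho(b)\|<\varepsilon$ for all $b\in F$. Consider the following condition on $B$.
\begin{itemize}
\item[$(*)$] There is a separating family $\RR$ of representations, closed under finite direct sums, with this property. For each finite $F\subset B$ and $\varepsilon>0$ there is $\pi\in\RR$ such that every $\rho\in\RR$ satisfies $\rho\oplus\sigma\sim_{F,\varepsilon}m\pi$ for some representation $\sigma$ and some $m\ge1$.
\end{itemize}
This condition passes to $C^*$-subalgebras. Conditions of this kind, and their use in constructing AF embeddings, are due to Dadarlat \cite{Da1,Da2,Da3}. The next observation is taken from \cite{Da3}.

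\begin{lemma}\label{L8}
Every nonempty additive subsemigroup $S$ of $\Z^N$ has an element $a$ such that, for each $x\in S$, there are $y\in S$ and $m\ge1$ with $x+y=ma$.
\end{lemma}

\begin{proof}
Let $a=\sum_i a_i$, where $a_1,\ldots,a_r\in S$ have the same rational span as $S$. Write $dx=\sum_i c_ia_i$ with integers $d\ge1$ and $c_i$. Take $m>\max_i|c_i|$ and $y=(d-1)x+\sum_i(m-c_i)a_i$.
\end{proof}

Let $\QQ_\omega$ be the norm ultrapower of the universal UHF algebra $\QQ$. We shall use Schafhauser's uniqueness theorem \cite[Proposition 4.3]{Sc1}: \emph{if $B$ is separable, unital, exact and satisfies the UCT, then two unital, full, nuclear $*$-homomorphisms $B\to\QQ_\omega$ which induce the same map on $K_0$ and the same trace on $B$ are unitarily equivalent.}

\begin{lemma}\label{L9}
A separable exact RFD algebra $B$ satisfying the UCT has property $(*)$.
\end{lemma}

\begin{proof}
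We may assume that $B$ is unital. Let $\RR$ consist of all unital representations. For $\rho\in\RR$ let $\tr_\rho$ and $\rho_*:K_0(B)\to\Z$ be the induced tracial state and rank map. A separating sequence $(\chi_j)$ in $\RR$ gives a faithful trace $\phi=\sum_{j\geq1}2^{-j}\tr_{\chi_j}$. Taking direct sums with suitable multiplicities, we find $\gamma_n\in\RR$ with $\|\tr_{\gamma_n}-\phi\|<1/n$.

Write $K_0(B)$ as an increasing union of finitely generated subgroups $\Delta_n$ containing $[1]$. Apply Lemma \ref{L8} to $\{\rho_*|_{\Delta_n}:\rho\in\RR\}\subseteq\operatorname{Hom}(\Delta_n,\Z)$, and let $\alpha_n\in\RR$ represent the element $a$. Let $\pi_n$ be the direct sum of $\alpha_n$ and so many copies of $\gamma_n$ that $\|\tr_{\pi_n}-\phi\|<1/n$. For each $\rho\in\RR$ there are then $\sigma\in\RR$ and $m\geq1$ with
\begin{equation}\label{4.1}
(\rho\oplus\sigma)_*=(m\pi_n)_*\ \mbox{ on }\Delta_n,\qquad\|\tr_{\rho\oplus\sigma}-\phi\|<1/n.
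\end{equation}
The equality is obtained by adding copies of $\gamma_n$ to the complement given by Lemma \ref{L8}. The inequality is then obtained by adding many copies of $\pi_n$ to $\sigma$ and increasing $m$ accordingly.

Suppose that $(*)$ fails for some $F$ and $\varepsilon$. For each $n$ choose $\rho_n\in\RR$ witnessing its failure for $\pi=\pi_n$, and then $\sigma_n,m_n$ as in \eqref{4.1}. The representations $\Phi_n=\rho_n\oplus\sigma_n$ and $\Psi_n=m_n\pi_n$ have the same dimension $d_n$. Through unital inclusions $\M_{d_n}\subset\QQ$ they define unital $*$-homomorphisms $\Phi,\Psi:B\to\QQ_\omega$. These agree on $K_0$, and both induce the trace $\phi$.

Both maps are nuclear. Indeed, an inclusion $B\subseteq B(H)$ is nuclear by exactness, and the maps $B\to\prod_n\M_{d_n}$ have completely positive extensions to $B(H)$ by Arveson's theorem. Both are also full. If $0\le b\le1$ and $\phi(b)>2\eta>0$, then for large $n$ the spectral projection of $\Phi_n(b)$ for $[\eta,1]$ has normalized trace at least $\eta$. So $1$ is a sum of at most $\lceil1/\eta\rceil$ elements $x^*\Phi_n(b)x$ with $\|x\|\le\eta^{-1/2}$. The same holds for $\Psi_n$.

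By Schafhauser's theorem $\Phi$ and $\Psi$ are unitarily equivalent. Lifting the unitary, we find $n$ and a unitary $u\in\QQ$ with $\|u\Phi_n(b)u^*-\Psi_n(b)\|<\varepsilon$ for $b\in F$. After a small perturbation $u$ belongs to some $\M_{d_n}\otimes\M_k$. Thus $k(\rho_n\oplus\sigma_n)\sim_{F,\varepsilon}km_n\pi_n$, contrary to the choice of $\rho_n$.
\end{proof}

\begin{theorem}\label{T3}
For a separable $C^*$-algebra $B$ the following are equivalent:
\begin{itemize}
\item[(i)] $B$ embeds in $\A$.
\item[(ii)] $B$ embeds in some RFD AF algebra.
\item[(iii)] $B$ has property $(*)$.
\item[(iv)] $B$ embeds in every AF algebra that is not of type {\em I}.
\end{itemize}
If $B$ satisfies the UCT, they are also equivalent to:
\begin{itemize}
\item[(v)] $B$ is exact and RFD.
\end{itemize}
A unital $B$ satisfying {\em (i)} embeds unitally in $\A$ if and only if it has a character.
\end{theorem}

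\begin{proof}
The algebra $\A$ is RFD, and it is not of type I since it has the quotients $\FF_\theta$. This gives (iv)$\Rightarrow$(i)$\Rightarrow$(ii). The implication (i)$\Rightarrow$(v) holds because both properties pass to subalgebras. Under the UCT, (v)$\Rightarrow$(iii) is Lemma \ref{L9}.

(ii)$\Rightarrow$(iii). It suffices to prove $(*)$ for a unital RFD AF algebra. Let $\RR$ consist of its unital representations. Choose a finite dimensional unital subalgebra $C$ such that every element of $F$ is at distance less than $\varepsilon/2$ from $C$. Apply Lemma \ref{L8} to the multiplicity vectors of the restrictions $\rho|_C$, $\rho\in\RR$. We get $\pi\in\RR$ such that, for every $\rho\in\RR$, some $\rho\oplus\sigma$ and some $m\pi$ are unitarily equivalent on $C$. Then $\rho\oplus\sigma\sim_{F,\varepsilon}m\pi$.

(iii)$\Rightarrow$(iv). Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with dense union in $B$, and $\rho_n\in\RR$ with $\|\rho_n(b)\|\to\|b\|$ for all $b\in B$. Let $\pi_n$ be given by $(*)$ for $(F_n,2^{-n})$. There are $\sigma_n$ and $m_n$ such that
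\begin{equation}\label{4.2}
m_n\pi_n\sim_{F_n,2^{-n}}\pi_{n+1}\oplus\rho_{n+1}\oplus\sigma_n.
\end{equation}

Let $D=\overline{\bigcup_kD_k}$ be an AF algebra not of type I, with $D_k$ finite dimensional and increasing. Let $L$ be its largest type I ideal. Then $D/L$ is nonzero and has no nonzero abelian projections. Suppose that $S$ is a simple summand of $D_k$ not contained in $L$, and let $p$ be a minimal projection of $S$. For large $k'$ the image of $pD_{k'}p$ in $D/L$ is noncommutative. So $S$ has multiplicity at least $2$ in some simple summand of $D_{k'}$ not contained in $L$. Iterating this, we find $k_1<k_2<\cdots$ and simple summands $S_n$ of $D_{k_n}$ such that $S_1$ has size at least $\dim\pi_1$ and $S_n$ has multiplicity at least $m_n$ in $S_{n+1}$.

We construct $*$-homomorphisms $\psi_n:B\to D_{k_n}$ whose $S_n$-component contains $\pi_n$ as a direct summand. Start with $\psi_1=\pi_1\oplus0:B\to S_1$. When $\psi_n$ is viewed in $D_{k_{n+1}}$, its $S_{n+1}$-component contains $m_n\pi_n$. Replace this summand by the appropriate unitary conjugate of the right-hand side of \eqref{4.2}, and leave everything else unchanged. This defines $\psi_{n+1}$, and
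\[
\|\psi_{n+1}(b)-\psi_n(b)\|<2^{-n}\quad(b\in F_n),\qquad\|\psi_{n+1}(b)\|\ge\|\rho_{n+1}(b)\|\quad(b\in B).
\]
Hence $(\psi_n)$ converges pointwise to an isometric $*$-homomorphism $\psi:B\to D$.

Finally, the quotient map $\A\to\A/I_0$ restricts to a character on every unital subalgebra. Conversely, if $\chi$ is a character of $B$ and $\psi:B\to\A$ is an embedding, then $b\mapsto\psi(b)+\chi(b)(1-\psi(1))$ is a unital embedding.
\end{proof}

\begin{cor}\label{C11}
{\em (i)} The algebra $\A$ embeds unitally in every unital AF algebra that is not of type {\em I}, and in particular in each of its quotients $\FF_\theta$.

{\em (ii)} For a countable discrete group $G$, the algebra $C^*_r(G)$ embeds in $\A$ if and only if $G$ is amenable and its finite dimensional unitary representations separate points.
\end{cor}

\begin{proof}
(i) Apply Theorem \ref{T3} to $B=\A$, and use a character as at the end of its proof.

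(ii) If $C_r^*(G)$ is RFD, then finite dimensional representations separate the points of $G$. The group is then amenable, since its regular representation weakly contains a finite dimensional one. Conversely, for such a group $C_r^*(G)=C^*(G)$ is nuclear, is RFD by \cite{BL}, and satisfies the UCT by \cite{Tu}.
\end{proof}

\begin{remark}
{\em The UCT enters only in the implication (v)$\Rightarrow$(iii) of Theorem \ref{T3}, and we have not been able to remove it there. Doing so would show that every separable exact RFD algebra is AF embeddable. To our knowledge this case of the AF embedding problem is open (see \cite{Da3,Sc2}).}
\end{remark}

\end{document}
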